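\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{splemm}{Lemma}
\renewcommand{\thesplemm}{\Alph{splemm}}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\car}{cr}

\title{Curves over finite fields with prescribed first slope}
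\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --} We show that, for every prime $p$, each rational number $\lambda$ with $0<\lambda<1/6$ is the smallest slope of the Newton polygon of a smooth projective curve over $\F_p$. The curves are quotients $Y^N=T^a(1-T)^b$ of Fermat curves, and their genus can be taken arbitrarily large.

\medskip
\noindent{\it 2020 Math. Subj. Classification:} 11G20, 11T24, 14G15, 14H25.

\section*{Introduction}
\setcounter{section}{1}

Let $C$ be a curve over $\F_p$; in this paper, curves are smooth, projective and geometrically irreducible. The \emph{slopes} of $C$ are the $p$-adic valuations of its Frobenius eigenvalues. They are rational numbers in $[0,1]$, placed symmetrically about $1/2$. The smallest one, the \emph{first slope} $\lambda_1(C)$, is the optimal exponent in the Chevalley--Warning type congruence
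\begin{equation}\label{eq.CW}
|C(\F_{p^\nu})|\equiv 1 \pmod{p^{\lceil \lambda_1(C)\nu\rceil}}\qquad(\nu\geq 1).
\end{equation}

Manin \cite{Manin} asked which slopes occur for abelian varieties, and Honda--Tate theory shows that every symmetric Newton polygon does \cite{Tate}. Every abelian variety is a quotient of a Jacobian, so every rational number in $[0,1]$ is \emph{a} slope of some curve. This argument gives no control on the other slopes, and leaves open the following question: which rational numbers in $[0,1/2]$ are \emph{first} slopes of curves in characteristic $p$?

Scholten and Zhu obtained the values $\lceil (p-1)/d\rceil/(p-1)$, and the values $1/h$ in characteristic $2$, from Artin--Schreier curves \cite{SZ1,SZ2}. Blache \cite{Blache} described the generic first slope of families of such curves in terms of digit sums. Moore and Zhu \cite{MZ} constructed curves of first slope $1/h$ for all $h\geq 2$ and all $p$. Li, Mantovan, Pries and Tang \cite{LMPT} found slopes with large denominators among quotients of Fermat curves, under congruence conditions on $p$. A dimension count is of little help when the denominator of $\lambda$ is large: the genus $g$ must then be large, and the condition $\lambda_1\geq\lambda$ has codimension $\gg\lambda g^2$ in the moduli space of principally polarized abelian varieties \cite{Oort}, whereas curves have only $3g-3$ moduli.

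\medskip

We answer the question on a whole interval, the same for all $p$, with no restriction on denominators.

\begin{theo}\label{theo.main}
Let $p$ be a prime and let $\lambda$ be a rational number with $0<\lambda<1/6$. There are curves $C/\F_p$ of arbitrarily large genus, with affine models
\[ Y^N=T^a(1-T)^b\qquad(p\nmid N),\]
such that $\lambda_1(C)=\lambda$.
\end{theo}

In other words, every such $\lambda$ is the exact exponent of divisibility in \eqref{eq.CW} for some curve. We prove nothing about the range $1/6<\lambda<1/2$; see Remark \ref{rema.limit}.

\medskip

Here is an outline of the proof. By Stickelberger's theorem, the slopes of the curve above are the frequencies of carries in the base $p$ additions $ka/N+kb/N$. We must thus find a pair with a prescribed number of carries, none of whose multiples has fewer. In section \ref{sec.curves} we take for $N$ essentially a cyclotomic value $\Phi_{2m}(p^n)$, and we express the slopes through the \emph{cost} of certain words. In section \ref{sec.count} we show that, if $m$ has many prime factors, words of small cost are nearly as rare as they can be. Next we start from a pair of words with almost no carries, and we add blocks of random digits to the second word. Section \ref{sec.lower} shows that only finitely many multipliers $k$, up to shifts, can then compete with $k=1$. This is the heart of the paper (Theorem \ref{theo.rigid}). In section \ref{sec.adjust} we change a bounded number of digits so that the smallest of the remaining costs has exactly the required value.

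\paragraph{Notations}
We write $\{\cdot\}$ for the fractional part and $\mu_m$ for the group of complex $m$-th roots of unity. Intervals $(s,t]$ of layers consist of integers. Shannon entropy $\Ent$ and mutual information $\Inf$ are taken in base $p$. Constants $C_p$ depend only on $p$. From section \ref{sec.count} on, the letter $C$ also denotes a constant; such constants, and those implied by $O(\cdot)$, may depend on all fixed parameters but never on $n$. Constants may change from line to line.

\section{The Fermat quotient curves}\label{sec.curves}

\subsection{Review of the slopes}

For $\alpha\in\Q/\Z$ of order prime to $p$, let $V(\alpha)$ be the mean of the periodic sequence $\{p^i\alpha\}$. The next statement combines Weil's computation of zeta functions by Jacobi sums with Stickelberger's theorem (see \cite[Chap.~11 and 14]{IR} and \cite[\S3]{LMPT}).

\begin{theo}[Weil, Stickelberger]\label{theo.WS}
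Suppose that $(\alpha,\beta)=(a/N,b/N)\in(\Q/\Z)^2$ has exact order $N$, with $p\nmid N$. The slopes of the curve $Y^N=T^a(1-T)^b$ over $\F_p$ are the numbers
\[V(k\alpha)+V(k\beta)+V(-k\alpha-k\beta)-1,\]
where $k$ runs through the elements of $\Z/N\Z$ for which $k\alpha$, $k\beta$ and $k\alpha+k\beta$ are nonzero.
\end{theo}

\subsection{Words and layers}

Let $m>1$ be odd, let $\zeta$ be a root of unity of order $2m$, and put
\[K=\Q(\zeta),\qquad \O=\Z[\zeta],\qquad \varphi=[K:\Q],\qquad Q=p^{\varphi},\qquad \X=(K\otimes\R)/\O .\]
For $a\in K\otimes \R$, the \emph{size} $|a|$ is the largest absolute value of $a$ under the complex embeddings of $K$. Nonzero elements of $\O$ have size at least $1$. Let $\|\cdot\|$ be the induced distance to $0$ on $\X$. The different of $K$ is principal, so we may fix a generator $\tau$ of the $\O$-module $\Hom(\O,\Z)$. It identifies $\X$ with $\Hom(\O,\R/\Z)$. We call the numbers $\tau(\xi Y)\in\R/\Z$, for $\xi\in\mu_m$, the \emph{coordinates} of $Y\in\X$.

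Let $n=n_0r$, where $n_0$ is a fixed even integer and $r$ is a large prime. Put
\[\varpi=p^n-\zeta,\qquad \cR=\O/\varpi\O\simeq \Z/\Phi_{2m}(p^n)\Z,\qquad N_1=p^{2mn_0}-1,\qquad \cR'=N_1\cR .\]
The integers $N_1$ and $(p^{2mn}-1)/N_1$ are coprime, since $r\nmid N_1$. Hence $\cR'$ is a direct factor of the ring $\cR$, of order $N'$ prime to $N_1$, and
\begin{equation}\label{eq.order}
\text{the order of $p$ modulo any prime factor of $N'$ is a multiple of $r$.}
\end{equation}
In particular these primes are $\equiv 1\bmod r$, and any fixed element of $K^\times$ defines a unit of $\cR'$ when $r$ is large.

Elements $y\in\cR$ will be called \emph{words}. The \emph{layers} of $y$ are the points $y_i=p^{n-i}y/\varpi\in\X$, for $i\in\Z$, where $p$ is inverted in $\cR$ if $i>n$. They satisfy $y_{i-1}=py_i$ and $y_{i-n}=\zeta y_i$. If $y$ is the class of $a\in\O$, then
\begin{equation}\label{eq.layer}
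y_i=p^{-i}\big(a+\zeta a/\varpi\big)\qquad (i\leq n).
\end{equation}
Set $\eps_0=1/(4p)$. We say that $y$ is \emph{null} at $i$ if $\|y_i\|\leq\eps_0$, and we then write $\tilde y_i$ for the unique lift of $y_i$ of size at most $\eps_0$.

\begin{lemm}\label{lemm.null}
Let $y$ be a word.
\begin{enumerate}
\item[(a)] If $y$ is null on $[s,t]$, then $p^t\tilde y_t=p^s\tilde y_s$.
\item[(b)] If $0\leq t<n$ and $y$ is null on $(s+t,s+n]$, then $y=p^sa$ for some $a\in\O$ with $|a|<p^t$. In particular a word that is null everywhere is zero.
\item[(c)] If $y\neq 0$ has additive order $q$, then $\|y_i\|\geq q^{-1/\varphi}$ for all $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), the element $p\tilde y_i-\tilde y_{i-1}$ of $\O$ has size $<1$. For (b), assume $s=0$ and take $a=\varpi\tilde y_n$. For (c), the annihilator of $y$ in $\O$ has norm $q$ and multiplies any lift of $y_i$ into $\O$. So the lift has norm at least $1/q$ in absolute value.
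\end{proof}

\subsection{The cost of a word}

A \emph{background} is an element $x\in\frac{1}{p+1}\Z/\Z$ with $2x\neq0$. Put $x_i=(-1)^ix$, so that $x_{i-1}=px_i$. For $\vartheta\in\R/\Z$, let
\[\car^x_i(\vartheta)=\{x_i+\vartheta\}+\{x_i-\vartheta\}-\{2x_i\}.\]
This even function is the indicator of an open arc of length $1-\{2x_i\}$ with endpoints $\pm x_i$. Two consecutive lengths add up to $1$. For $Y\in\X$, a word $y$ and an interval $I$, define
\[f^x_i(Y)=\frac2m\sum_{\xi\in\mu_m}\car_i^x(\tau(\xi Y)),\qquad c^x(y;I)=\sum_{i\in I}f_i^x(y_i),\qquad c^x(y)=c^x(y;(0,n]).\]
We call $c^x(y;I)$ the \emph{cost} of $y$ on $I$. Costs are nonnegative multiples of $2/m$, and $f_i^x(y_i)$ has period $n$ in $i$. If $y\in\cR'$, no coordinate of $y_i$ equals $\pm x_i$, and therefore
\begin{equation}\label{eq.compl}
c^x(y;I)+c^{-x}(y;I)=2|I|.
\end{equation}
The $2mn$ numbers $p^i(x+\tau(y_n))$, $0\leq i<2mn$, are the numbers $x_i\pm\tau(\xi y_i)$ with $0<i\leq n$ and $\xi\in\mu_m$. Hence
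\begin{equation}\label{eq.V}
V(x+\tau(y_n))=\frac14+\frac{c^x(y)}{4n}.
\end{equation}
Note also that $\tau(y_n)$ has the same order as $y$, since its multiples include all coordinates of $y_n$.

\begin{prop}\label{prop.reduction}
Suppose $N'>1$. Let $z$ be a generator of $\cR'$ and let $z'\in\cR'$. For a background $x$ and $k\in\cR'$, put
\[\cC(x,k)=c^x(kz)+c^{-x}(kz').\]
If $\min\cC<2n$, there is a curve $Y^N=T^a(1-T)^b$ over $\F_p$, with $p\nmid N$, of genus at least $r/2$ and of first slope $\min\cC/(4n)$.
\end{prop}

\begin{proof}
Apply Theorem \ref{theo.WS} to $\alpha=\frac1{p+1}+\tau(z_n)$ and $\beta=-\frac{1}{p+1}+\tau(z'_n)$. As $p+1$ is prime to $N'$, the multiples of $(\alpha,\beta)$ are the pairs $(x+\tau(y_n),-x+\tau(y'_n))$ with $x\in\frac1{p+1}\Z/\Z$ and $(y,y')=(kz,kz')$.

A nonzero element of $\Q/\Z$ on which $p^{mn}$ acts by $-1$ has $V=1/2$. So the multiples with $2x=0$ only give the slope $1/2$. If $2x\neq 0$ and $y+y'\neq0$, the same observation and \eqref{eq.V} give the slope $\cC(x,k)/(4n)$. If $y+y'=0$, then $\cC(x,k)=2n$ by \eqref{eq.compl}, so the minimum is not attained there. Finally, by \eqref{eq.order}, a minimizing multiple has an orbit of length at least $r$ under multiplication by $p$.
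\end{proof}

Replacing $(x,k)$ by $((-1)^sx,p^sk)$ translates the layers by $s$ and preserves $\cC$. We call this operation a \emph{shift}.

\subsection{Two words of bounded cost}

Let $x^\pm=\pm1/(p+1)$.

\begin{lemm}\label{lemm.vacuum}
There is an odd integer $d\geq3$, prime to $p$ and depending only on $p$, with the following property. If $m$ is a product of distinct primes $\geq d$, there are $v^\pm\in d^{-1}\O$ such that $f^{x^\pm}_{-i}$ vanishes on a neighbourhood of $p^iv^\pm$ for all $i\geq0$.
\end{lemm}

\begin{proof}
Let $x=x^\pm$ and let $e$ be a large odd integer. The base $p$ expansion of $\{2x\}$ has period $2$. So $\{2x\}=S/(p^{2e}-1)$, where $S$ has $e$ nonzero digits in positions of the same parity. Let $S'$ be the sum of the powers of $p$ at $e'$ of these positions, with $0<e'<e$, and put $\vartheta=S'/(p^{2e}-1)-x$. Then $x+\vartheta$ and $x-\vartheta$ are nonzero and add up to $2x$ without carries. Thus $\car^x_{-i}$ vanishes near $\pm p^i\vartheta$ for all $i\geq 0$. If $p$ is odd, $p^{2e}-1$ and $p^2-1$ have the same $2$-part, and $S'$ meets every class modulo this $2$-part as $e'$ varies. So in all cases we can arrange that $\vartheta$ has odd denominator. Let $d\geq3$ be an odd common denominator, prime to $p$, for the two choices of $x$.

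For a prime $l\geq d$, send $(l+d)/2$ elements of $\mu_l$ to $1$ and the others to $-1$. This defines an additive map $\Z[\mu_l]\to\Z/d\Z$. The tensor product of these maps over $l\mid m$, multiplied by $\vartheta$, is a $d$-torsion point of $\X$ whose coordinates are all $\pm\vartheta$.
\end{proof}

From now on $m$ is as in the lemma, and $d\mid p^{n_0}-1$. Choose $a^\pm\in\O$, of size bounded independently of $n$, so that
\[z^\pm=(p^n-1)v^\pm+a^\pm\in N_1\O\qquad\text{and}\qquad A^\pm=d\big((\zeta-1)v^\pm+a^\pm\big)\neq0 .\]
Then $z^\pm=\varpi v^\pm+A^\pm/d$. As words,
\begin{equation}\label{eq.vacuum}
dz^\pm=A^\pm,\qquad z^\pm_i=p^{n-i}v^\pm+O(p^{-i})\quad(0\leq i\leq n).
\end{equation}
So $z^\pm$ generates $\cR'$, and $c^{x^\pm}(z^\pm)=O(1)$. The zero word costs $n$, hence $N'>1$.

\section{Counting words of small cost}\label{sec.count}

\subsection{Names}

Using the basis $1,\zeta,\dots,\zeta^{\varphi-1}$, we cut $\X$ into half-open cubes of side $p^{-|I|-e_0}$. The \emph{name} of a word $y$ on $I=(s,t]$ is the cube that contains $y_t$. We fix $e_0=e_0(m)$ so that two points of a cube are within $\eps_0p^{-|I|}$ of each other, and their coordinates are within $p^{-|I|}$. There are $Q^{|I|+e_0}$ names. If two words have the same name on $I$, their difference is null on $I$.

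Given a background $x$, the cost $c(\nu)$ of a name $\nu$ is the minimum of $\sum_{i\in I}f_i^x(p^{t-i}Y)$ over the points $Y$ of the cube. It is at most the cost on $I$ of any word with that name.

\begin{prop}\label{prop.count}
Let $\eta>0$. There are a product $m$ of distinct primes $\geq d$ and a constant $C$ such that, for every background, every interval $I$ and every integer $g\geq1$,
\begin{align}
\sum_\nu Q^{-c(\nu)}&\leq C\,Q^{\eta|I|},\label{eq.count1}\\
\sum_\nu Q^{-c(\nu)/g^2}&\leq C\,Q^{|I|-(|I|-g-C_p|I|/g)/g^2},\label{eq.count2}
\end{align}
where $\nu$ runs through the names on $I$.
\end{prop}

In particular, at most $CQ^{c+\eta|I|}$ names have cost $\leq c$. By multiplying the inequalities \eqref{eq.count1}, we get the same bound for tuples of names on a bounded number of intervals, with $c$ the total cost and $|I|$ the total length. The choice of $m$ comes from the next lemma, proved in section \ref{sec.entropy}.

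\begin{lemm}\label{lemm.entropy}
Let $G$ be a finite abelian group and $W_0>0$. Call $W:G\to[0,W_0]$ \emph{admissible} if its mean on every coset of every subgroup $G'$ is at least $\log_p|G'|$. There is a product $m>1$ of distinct primes $\geq d$ such that, for all admissible functions $(W_\xi)_{\xi\in\mu_m}$ and all random $X\in\Hom(\Z[\mu_m],G)$,
\[\Ent(X)\leq\varphi(m)\big(1+\overline W(X)\big),\qquad\text{where }\ \overline W(X)=\frac1m\sum_{\xi\in\mu_m}\E\, W_\xi(X(\xi)).\]
\end{lemm}

\begin{proof}[Proof of Proposition \ref{prop.count}]
Starting from the bottom, cut $I=(s,t]$ into intervals $(u,u+g]$, and leave out fewer than $g$ layers at the top. For each of these intervals put
\[W(\vartheta)=2\sum_{i=0}^{g-1}\ \min_{|e|\leq p^{-g}}\car^x_{u+g-i}\big(p^i(\vartheta+e)\big)\in[0,2g].\]
Let $\vartheta$ run through a coset of the subgroup of order $p^j$ of $\R/\Z$, with $j\leq g$. For $i<j$, the points $p^i\vartheta$ are equally spaced at distance $p^{i-j}$, so the $i$-th minimum has mean at least $1-\{2x_{u+g-i}\}-3p^{i-j}$. Therefore $W$ has mean at least $j-7$ on the coset.

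Represent a name by the corner $Y_t$ of its cube, a point killed by $p^{|I|+e_0}$, and put $Y_i=p^{t-i}Y_t$. The cost of the name is at least the sum, over the intervals, of $\frac1m\sum_\xi W(\tau(\xi Y_{u+g}))$. There are $Q^{e_0}$ choices for $Y_s$. Once $Y_u$ is chosen, $Y_{u+g}$ runs through a coset of $\Hom(\O,G)$, where $G=p^{-g}\Z/\Z$. So it is enough to bound the sum over one such coset.

For \eqref{eq.count1}, take $g=\lceil 8/\eta\rceil$ and apply Lemma \ref{lemm.entropy} to translates of $W+7$. Let $X$ have probabilities proportional to $Q^{-\frac1m\sum_\xi W}$. The lemma then says that the sum of these weights over the coset is at most $Q^8$, which gives \eqref{eq.count1}.

For \eqref{eq.count2}, let $Y_{u+g}$ be uniform in its coset. Any $\varphi$ consecutive powers of a generator of $\mu_m$ form a basis of $\O$, so the corresponding coordinates are independent. By Hoeffding's lemma \cite{Hoeffding}, each of them satisfies $\E\,p^{-W/g^2}\leq p^{-(g-C_p)/g^2}$. Average over the $m$ bases of this form and use the convexity of the exponential. We obtain $\E\,Q^{-\frac1m\sum_\xi W/g^2}\leq Q^{-(g-C_p)/g^2}$, and \eqref{eq.count2} follows.
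\end{proof}

\subsection{Proof of the entropy Lemma}\label{sec.entropy}

The argument uses the chain rule as in Ar\i kan's polarization \cite{Arikan}. The growth of entropy under convolution plays a similar role in \cite{LMP}.

\begin{proof}[Proof of Lemma \ref{lemm.entropy}]
For random elements $X,Y$ of a finite abelian group, put
\[\mathcal{I}(X,Y)=\Inf(X;Y)+\Inf(X;X+Y)+\Inf(Y;X+Y).\]
Suppose that $X,Y$ take values in $G$ and that $\mathcal I(X,Y)=0$. Then the law of each is invariant under the differences of the support of the other. So $X$ is uniform on a coset of a subgroup, and $\Ent(X)\leq\E\,W(X)$ for admissible $W$. By compactness there is $\rho\geq 0$, depending only on $G$ and $W_0$, such that
\begin{equation}\label{eq.onecoord}
\Ent(X)\leq \E\,W(X)+\tfrac12+\rho\,\mathcal I(X,Y)
\end{equation}
for all $G$-valued $X,Y$ and all admissible $W$.

Now let $X,Y$ take values in $\Hom(\Z[\mu_m],G)$. Choose a basis $\xi_1,\dots,\xi_{\varphi(m)}$ consisting of roots of unity, write $X_i=X(\xi_i)$ and $Y_i=Y(\xi_i)$, and let $\mathcal F_i=(X_j,Y_j)_{j<i}$. The chain rule gives
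\[\Ent(X\mid Y)\leq\sum_i\Ent(X_i\mid\mathcal F_i),\qquad \sum_i\Inf(X_i;Y_i\mid\mathcal F_i)\leq\Inf(X;Y).\]
The second inequality also holds for the pairs $(X,X+Y)$ and $(Y,X+Y)$, with the same $\mathcal F_i$. Apply \eqref{eq.onecoord} conditionally on $\mathcal F_i$, sum over $i$, and average over the translates of the basis by $\mu_m$. This yields
\begin{equation}\label{eq.twocopies}
\Ent(X\mid Y)\leq\varphi(m)\big(\overline W(X)+\tfrac12\big)+\rho\,\mathcal I(X,Y).
\end{equation}

Let $e(m)\leq\log_p|G|$ be the positive part of the supremum of $\Ent(X)/\varphi(m)-\overline W(X)-\frac12$, over all $X$ and all admissible functions. Let $l\nmid m$ be an odd prime. An element $X$ of $\Hom(\Z[\mu_{ml}],G)$ is a tuple $(X^1,\dots,X^l)$ of elements of $\Hom(\Z[\mu_m],G)$ with sum zero, and $\overline W(X)$ is the mean of the $\overline W(X^j)$. Let $\overline \Ent$ be the mean of the $\Ent(X^j)$, and let $\overline J$ be the mean of $\Inf(X^j;(X^i)_{i\neq j,j'})$ over pairs $j\neq j'$. The chain rule, applied to $l-1$ of the $X^j$ taken in random order, gives
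\[\Ent(X)\leq(l-1)\overline\Ent-\overline J.\]
The sum $X^j+X^{j'}$ is a function of the other components. So the means of $\Inf(X^j;X^{j'})$ and of $\mathcal I(X^j,X^{j'})$ are at most $\overline J$ and $3\overline J$ respectively. By \eqref{eq.twocopies},
\[\overline\Ent-\varphi(m)\big(\overline W(X)+\tfrac12\big)\leq(3\rho+1)\overline J .\]
The left-hand side is also at most $\varphi(m)e(m)$. The last two displays now show that
\[e(ml)\leq\Big(1-\frac{1}{(3\rho+1)(l-1)}\Big)e(m).\]
Since $\sum 1/l$ diverges over the primes $l\geq d$, some product $m$ of such primes has $e(m)\leq\frac12$.
\end{proof}

\section{Lower bound on the cost of multiples}\label{sec.lower}

Fix $\lambda$ as in Theorem \ref{theo.main} and put $\theta=4\lambda<2/3$. Choose $\eps\in(0,\theta/100)$ such that
\[\theta+10\eps<\tfrac23,\qquad \tfrac32\theta+\eps<\sigma:=\frac{\theta-\eps}{\theta+\eps}.\]
Put $\Gamma=10^{12}$ and $\Lambda=2000\,\Gamma$. The other parameters are chosen in the following order, each in terms of the earlier ones:
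\begin{itemize}
\item a large integer $i_0$, a large integer $R$, and a small $\eta>0$;
\item $m$ as in Proposition \ref{prop.count};
\item $n_0$ with $2R\mid n_0$, $\theta n_0\in2\Z$ and $d\mid p^{n_0}-1$;
\item a large power $\ell_0$ of $\Gamma$, and finally the large prime $r$.
\end{itemize}
Constants denoted by $C_*$ do not depend on $\ell_0$ or $n$.

The \emph{height} of $\kappa\in K^\times$ is the least integer $h\geq1$ such that $\kappa=p^sa/b$ with $s\in\Z$ and $a,b\in\O$ of size at most $p^h$. Let $\cK$ be the finite set of quotients of nonzero elements of $\O$ of size at most $p^{10\ell_0}$. Fix a positive multiple $N_2$ of $N_1$ with $N_2\cK\subset N_1\O$.

We now construct a random element $B\in N_1\O$. Put $w=n/R$. The \emph{scales} are the powers $\ell$ of $\Gamma$ with $\ell_0\leq\ell\leq w$. For a scale $\ell$, put $J_\ell=\lfloor(n/\ell)^{3/4}\rfloor$ and $M_\ell=\ell J_\ell$, so that
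\begin{equation}\label{eq.mass}
\tfrac12\, n^{3/4}\ell^{1/4}\leq M_\ell\leq n^{3/4}\ell^{1/4}.
\end{equation}
Let $\cD_\ell$ be the set of the $Q^\ell$ sums $\sum_{i<\varphi}a_i\zeta^i$ with $0\leq a_i<p^\ell$. Its elements have $\ell$ \emph{digits} in $\cD_1$ in base $p$. A \emph{block} of length $\ell$ at position $s$ is $p^sN_1\beta$, with $\beta$ uniform in $\cD_\ell$. Its \emph{cell} is an interval of length $\Lambda\ell$ with $(s,s+\ell]$ in the middle. All blocks are independent. We let $B$ be the sum of
\begin{itemize}
\item a \emph{first block} of length $w$ at position $0$, followed by $J_\ell$ blocks of length $\ell$ for each scale $\ell$, all in consecutive cells;
\item a \emph{long block} of length $j$, with $N_2$ in place of $N_1$, at a position $s^*$ lying $\Lambda w$ layers above the last cell;
\item a deterministic term $p^tD$, where $t=s^*+j$ and $D\in N_2\O$ has size at most $\log n$.
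\end{itemize}
The digits of the long block are drawn once and for all, so increasing $j$ by one appends a digit. The total length of the blocks is $M=w+\sum_\ell M_\ell+j$, and $B$ is uniform among $Q^M$ values. We allow every $j$ with $|M-\theta n|\leq\eta n$.

By \eqref{eq.mass}, $s^*+w\leq\eps n/2$ when $R$ is large. Put $L=t+w$. Then
\[(\theta-\eps)n\leq j\leq L\leq(\theta+\eps)n .\]
The element $E=A^-+dB$, and the difference of any two values of $B$, have size at most $p^L$. We apply Proposition \ref{prop.reduction} to
\[z=z^+,\qquad z'=z^-+B .\]

\begin{theo}\label{theo.rigid}
With probability $1-o(1)$, the following hold for all allowed $j$ and $D$.
\begin{enumerate}
\item[(i)] $\cC(x^+,1)\leq M+M_{\ell_0}/20$.
\item[(ii)] For every background $x$ and every $\kappa\in\cK$, one has $c^{-x}(\kappa z';(-C,t+C])\geq M-O(n^{3/4})$.
\item[(iii)] The minimum of $\cC$ is attained at a pair $(x,\kappa)$ with $\kappa\in\cK$.
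\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{theo.rigid}}

There are $n^{1+o(1)}$ pairs $(j,D)$. We fix one, and call an event \emph{likely} if it fails with probability $O(n^{-2})$. Call $(x,k)$ \emph{cheap} if $\cC(x,k)\leq M+\eta n$. We narrow down the cheap pairs in four steps, which are proved in the next two subsections.

\begin{splemm}\label{lemm.A}
It is likely that, in every cheap pair, $k$ has additive order greater than $Q^L$.
\end{splemm}

\begin{splemm}\label{lemm.B}
It is likely that every cheap pair can be shifted so that $bk=a$ in $\cR$, for some nonzero $a,b\in\O$ of size at most $p^{7w}$, and so that
\[c^x(kz)\leq4R\eta n,\qquad c^{-x}(kz';(L+3w,n])\leq 4R\eta n .\]
\end{splemm}

Say that $k$ \emph{has scale} $\ell$ if $bk=a$ in $\cR$, for some nonzero $a,b\in\O$ of size at most $p^{80\Gamma\ell}$ such that $a/b$ has height greater than $10\ell$.

\begin{splemm}\label{lemm.C}
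It is likely that every cheap pair can be shifted so that either $k\in\cK$, or $k$ has scale $\ell$ for some scale $\ell$.
\end{splemm}

\begin{splemm}\label{lemm.D}
Assertions (i) and (ii) are likely. It is also likely that $\cC(x,k)\geq M+M_\ell/10$ whenever $k$ has scale $\ell$.
\end{splemm}

Suppose that all these events occur. By (i), a pair that minimizes $\cC$ is cheap, and has cost less than $M+M_\ell/10$ for every scale $\ell$. Lemmas \ref{lemm.C} and \ref{lemm.D} then give (iii). \hfill$\Box$

\subsection{Proof of the algebraic Lemmas}

Write $y=kz$ and $y'=kz'$. The word $y$ determines $k$ and has the same order. By \eqref{eq.vacuum},
\begin{equation}\label{eq.line}
Ey=A^+y'.
\end{equation}
Let $\mathfrak q\mid\varpi$ be an ideal of norm $q\mid N'$, with $q\leq Q^L$. Its nonzero elements have size at least $q^{1/\varphi}$. Vary only the long block. A packing argument shows that $B$ lies in a given class modulo $\mathfrak q$ with probability at most
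\begin{equation}\label{eq.equi}
C\max(q^{-1},Q^{-j})\leq Cq^{-\sigma}.
\end{equation}

We shall use the following theorem of Bourgain \cite{Bourgain}. For each $\delta>0$ there is $\delta'>0$ such that, for every large integer $q$, every subgroup $U\subset(\Z/q\Z)^\times$ with $|U|>q^\delta$, and every $a$ prime to $q$, one has $|\sum_{u\in U}e^{2\pi i au/q}|\leq q^{-\delta'}|U|$.

\begin{proof}[Proof of Lemma \ref{lemm.A}]
Let $q$ be the order of $y$. If $q=1$, then $c^x(y)=n$. Suppose that $1<q\leq n^{C_1}$, with $C_1$ fixed. By \eqref{eq.order}, Bourgain's theorem and Weyl's criterion, the orbit of $x+\tau(y_n)$ under $p$ becomes equidistributed as $n\to\infty$. So $c^x(y)=(1+o(1))n$ by \eqref{eq.V}. In both cases $(x,k)$ is not cheap.

Let $g$ be the index of $E\cR'$ in $\cR'$. The integer $N'$ has $O(n)$ prime factors, all $\equiv1\bmod r$, so $\sum_{g'\mid N'}g'^{\,-0.6}=O(1)$. It is likely that $E\neq0$, in which case $g\leq Q^L$. As $\sigma>0.9$, \eqref{eq.equi} shows that $g\leq n^{12}$ is likely. We assume this. By \eqref{eq.line}, $q$ is then the order of $y'$ times an integer $\leq n^{12}$.

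Let us count the pairs $(y,y')$ with this last property, with $Q^{h-1}<q\leq Q^h$, and with total cost at most $M+\eta n$. Let $\gamma_1n\leq\gamma_2n$ be the two costs. By averaging, the cheaper word has cost at most $(2h+1)\gamma_1$ on some interval of length $2h+1$. By Lemma \ref{lemm.null}(c), its name there determines it among the words of order $\leq Q^h$. This leaves at most $n^{12}$ choices for $q$. Within the subgroup of order $q$, the other word is determined in the same way by a name of length $h+1$ and cost at most $(h+1)\gamma_2$. Since $2\gamma_1+\gamma_2\leq\frac32(\theta+2\eta)$, \eqref{eq.count1} bounds the number of pairs by $n^{O(1)}Q^{(3\theta/2+6\eta)h}$.

By \eqref{eq.line} and \eqref{eq.equi}, a given pair with $q\leq Q^L$ is a multiple of $(z,z')$ with probability $O(Q^{-\sigma h})$. For each $h$ the total probability is thus at most $n^{O(1)}Q^{-\eps h/2}$. The sum over $Q^h>n^{C_1}$ is $O(n^{-2})$ if $C_1$ is large.
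\end{proof}

Lemma \ref{lemm.B} needs a bound for small points on a modular hyperbola. We obtain it by the determinant method, in the spirit of \cite{BP} and of the treatment of modular inversion in \cite{BHH}.

\begin{lemm}\label{lemm.hyperbola}
Let $u,v\in\O$. At most $e^{o(n)}$ elements $\Delta\in\O$ of size $\leq p^w$ satisfy $(u+\Delta)F\equiv v\bmod\varpi$ for some nonzero $F\in\O$ of size $\leq p^L$. The bound is uniform in $u$ and $v$.
\end{lemm}

\begin{proof}
Choose one $F$ for each $\Delta$, and form the matrix with rows $(1,\Delta,F,\Delta F,\Delta^2F)$. Modulo $\varpi$, the last two columns are combinations of the first three. So every $5\times5$ minor is divisible by $\varpi^2$. It has size $O(p^{3L+4w})=o(p^{2n})$, hence it vanishes. Thus all solutions satisfy one nontrivial relation $U(\Delta)F=U'(\Delta)$, where $U,U'\in\O[T]$ have degree at most $2$ and coefficients of size $e^{O(n)}$. If $U$ or $U'$ is zero, there are at most two values of $\Delta$. Otherwise, after discarding $O(1)$ values, we may assume that $U$ and $U'$ are coprime in $K[T]$.

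If $U$ is not constant, $U(\Delta)$ divides the resultant of $U$ and $U'$, a nonzero element of size $e^{O(n)}$. The resultant has $e^{o(n)}$ ideal divisors, and each of them has at most $n^{O(1)}$ generators of size $e^{O(n)}$. This gives the bound.

If $U$ is constant, then $F=\alpha\Delta+\beta$ with fixed $\alpha,\beta\in K$. Suppose that there are three solutions. The determinant with rows $(1,\Delta,\Delta F)$ is congruent to $-u\det(1,\Delta,F)=0$ modulo $\varpi$. It has size $O(p^{L+2w})$, so it vanishes, which forces $\alpha=0$. But then $(\Delta_1-\Delta_2)\beta$ is a nonzero multiple of $\varpi$ of size $o(p^n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm.B}]
By Lemma \ref{lemm.A} we only consider $k$ of order $>Q^L$. Such a $k$ is killed by no nonzero element of size $\leq p^L$. In particular $(y,y')$ determines $B$.

Cut $(0,n]$ into $R$ intervals of length $w$. This cuts $(y,y')$ into $2R$ \emph{pieces}, whose names determine $(y,y')$. Call a piece \emph{heavy} if its cost is at least $4\eta n$, and \emph{light} otherwise. By \eqref{eq.count1}, as $B$ and the cheap pair vary, there are
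\begin{itemize}
\item $O(Q^{M-\eta n})$ possibilities for the names of all pieces except one given heavy piece;
\item $O(Q^{10R\eta n})$ possibilities for the set of light pieces and their names.
\end{itemize}
We claim that, except for an exponentially small proportion of the $Q^M$ values of $B$, all cheap pairs have the following four properties.

\smallskip
(1) \emph{The word $y$ has no heavy piece.} Fix the names outside a heavy piece $(s,s+w]$ of $y$. Then $y'$ is known, and $y$ is known up to adding $p^s\Delta$ with $|\Delta|\leq p^w$. By \eqref{eq.line} and Lemma \ref{lemm.hyperbola}, there are $e^{o(n)}$ possibilities for $y$, hence for $B$.

(2) \emph{The heavy pieces of $y'$ have total length at least $(\theta-\eps)n$.} Otherwise $(y,y')$ is one of $O(Q^{(\theta-\eps+10R\eta)n})$ pairs.

(3) \emph{For each heavy piece $(s,s+w]$ of $y'$, there are nonzero $\delta,\Delta\in\O$ with $k\delta=p^s\Delta$, $|\delta|\leq p^L$ and $|\Delta|\leq p^w$.} The names outside this piece determine $k$. Discard the $O(Q^{M-\eta n})$ values of $B$ that are alone in producing their tuple of names. For the others, let $\delta$ be the difference of two values of $B$ with the same tuple, and apply Lemma \ref{lemm.null}(b).

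(4) \emph{Let $t_1=0$, $t_2=\lfloor t/2\rfloor$ and $t_3=t-w$. There are nonzero $b_1,b_2,b_3\in\O$ of size $O(p^w)$ such that $kp^{t_i}b_i$ is null on the intervals of all light pieces of $y'$.} The $w$ digits above position $t_i$ belong to the first or the long block. Fix all other digits, and the names of the light pieces; by (1), these names determine $k$. There are $O(Q^{M-w+10R\eta n})$ such data, and we argue as in (3).

\smallskip
Assume these properties. Let $s_1<\dots<s_e<s_1+n$ be the bottoms of the heavy pieces of $y'$, numbered cyclically so that the largest gap follows $s_e$. By (2), $s_{i+1}-s_i\leq w+(1-\theta+\eps)n/2$. By (3),
\[\Delta_i\delta_{i+1}\equiv p^{s_{i+1}-s_i}\Delta_{i+1}\delta_i\pmod\varpi .\]
Both sides have size $o(p^n)$, so they are equal. It follows that $\Delta_1\delta_e=p^{s_e-s_1}\Delta_e\delta_1$, and so $s_e-s_1\leq L+w$. After a shift, all heavy pieces lie in $(0,L+3w]$. This gives the two bounds on costs.

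By (4) and Lemma \ref{lemm.null}(b), we now have $kp^{t_i}b_i=a_i$ in $\cR$, with $0<|a_i|\leq p^{L+3w}$. Hence
\[p^{t_{i+1}-t_i}a_ib_{i+1}\equiv a_{i+1}b_i\pmod\varpi\qquad(i=1,2).\]
Both sides have size $O(p^{3L/2+4w})=o(p^n)$, so again they are equal. Thus $p^{t_3}a_1b_3=a_3b_1$, and $a_1b_3$ has size $O(p^{6w})$. Take $a=a_1b_3$ and $b=b_1b_3$.
\end{proof}

The element $b$ may be a zero divisor in $\cR$, so $k$ need not satisfy the relation given by a shorter expression of $a/b$. Lemma \ref{lemm.C} deals with this.

\begin{proof}[Proof of Lemma \ref{lemm.C}]
Take $a,b$ from Lemma \ref{lemm.B}. Let $h\leq7w$ be the height of $a/b$, and write $a/b=p^sa_1/b_1$ with $|a_1|,|b_1|\leq p^h$. Then $|s|\leq14w$, and we replace $k$ by its shift $p^{-s}k$. As $R$ is large, both $y$ and $y'$ still cost at most $4R\eta n$ on $I^*=(0.8n,0.9n]$.

Put $e=b_1k-a_1$ and let $q$ be the order of $ez$. Since $be=0$, we have $q\leq Q^{7w}$. We claim that $q\leq Q^{6h}$ is likely to hold for all such pairs.

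Consider $k$ with $Q^{g-1}<q\leq Q^g$ and $g>6h$. Call a subinterval of $I^*$ of length $3g$ \emph{good} for a word if the word costs at most $500R\eta g$ there. By averaging, $y$ and $y'$ each have at least $n/50$ good intervals. By \eqref{eq.count1}, the names on good intervals belong to a fixed set of $O(Q^{g/100})$ cubes. We make three observations. In each of them we use Lemma \ref{lemm.null}(c), and the fact that elements of $\O$ of size at most $p^{L+7w}$ have layers of size $O(p^{-n/10})$ on $I^*$.

First, $db_1y=dez+a_1A^+$. If $y_i$ and $y_{i'}$ lie in the same cube, with $i,i'\in I^*$, then $(dez)_i=(dez)_{i'}$, and $r\mid i-i'$ by \eqref{eq.order}. So a name occurs at most $n_0$ times, and $n=O(Q^{g/100})$.

Secondly, given $a_1$, $b_1$ and $g$, the position of one good interval and the name of $y$ there determine $ez=b_1y-a_1z$. They therefore determine $k$ up to $Q^h$ choices. So there are $O(nQ^{3h+g/100})$ possibilities for $(x,a_1,b_1,k)$. This list does not depend on $B$.

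Thirdly, fix a member of the list. Suppose that two values of $B$, with difference $\delta$, give $y'$ the same name on the same good interval. Then $e\delta=b_1k\delta-a_1\delta$ is zero. So the name determines $B$ modulo an ideal of norm $q$. By \eqref{eq.equi}, $y'$ has a good interval with probability $O(nQ^{g/100-g})$.

For given $h$ and $g$, the total probability is $O(n^2Q^{3h+g/50-g})=O(Q^{-g/3})$. Summing over $h<g/6$ and over the $g$ with $n=O(Q^{g/100})$ proves the claim.

If $h\leq10\ell_0$, then $q$ is bounded, so $q=1$ by \eqref{eq.order}, and $k=a_1/b_1\in\cK$. Otherwise there is a scale $\ell$ with $10\ell<h\leq10\Gamma\ell$. By Minkowski's theorem, $ez$ is killed by some nonzero $b_2\in\O$ of size at most $C_*p^{6h}$. Then $(N_1b_2b_1)k=N_1b_2a_1$ in $\cR$. Both coefficients have size at most $p^{8h}$ if $\ell_0$ is large, so $k$ has scale $\ell$.
\end{proof}

\subsection{Proof of the probabilistic Lemma}

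If $k$ has scale $\ell$, the product of $k$ with a block of length $\ell$ records that block redundantly, and this makes it expensive. The lengths $M_\ell$ were chosen so that this extra cost outweighs what $k$ can save on the other blocks.

\begin{proof}[Proof of Lemma \ref{lemm.D}]
Fix a background, and $k$ with $bk=a$, where $a,b$ are nonzero and of size at most $p^H$. Put $\kappa=a/b$ and $H^*=4H+3\log_Qn$. We always assume that $H$ exceeds a large constant $C_*$. For the long block we replace $H$ by $H+O(1)$, to allow for the factor $N_2$.

\smallskip
\emph{Recovering a block.} If a word $v$ is null at $s$ and at $s'>s$, put
\[v[s,s']=p^{s'}\tilde v_{s'}-p^s\tilde v_s\in p^s\O .\]
If moreover $\|v_s\|$ and $\|v_{s'}\|$ are at most $\eps_0p^{-H}$, then $(cv)[s,s']=c\cdot v[s,s']$ for all $c\in\O$ of size at most $p^H$.

Consider a block of length $\ell'$ at distance at least $10H$ from all other blocks. Translate the layers so that its position is $0$. Let $\delta$ be the difference of any two values of $B$, let $\delta_0\in\O$ be the contribution of this block to $\delta$, and put $v=k\delta$. Let $s\in[-4H,0]$ and $s'\in[\ell'+4H,\ell'+6H]$. By \eqref{eq.layer}, $\|\delta_s\|$ and $\|\delta_{s'}\|$ are at most $\eps_0p^{-H}$, and $\delta[s,s']=\delta_0$. Since $bv=a\delta$, Lemma \ref{lemm.null}(a) gives
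\begin{equation}\label{eq.segment}
v[s,s']=\kappa\delta_0\quad\text{whenever $v$ is null on $[s-H,s]$ and on $[s'-H,s']$.}
\end{equation}
If $v$ is null on $I=(-4H,\ell'+4H]$, we conclude that $\delta_0=0$. So the name of $y'$ on $I$ determines the block, whatever the other blocks are.

Let $\chi$ be the minimum cost of $y'$ on $I$, over all values of the other blocks. The variables $\chi$ attached to different blocks are independent. For $0<u\leq1$ we have $\E\,Q^{-u\chi}\leq Q^{-\ell'}\sum_\nu Q^{-uc(\nu)}$. Take $J$ blocks of length $\ell'$ and apply Markov's inequality to $Q^{-u\sum\chi}$. Each of the next two bounds fails with probability at most $Q^{-H^*}$. If $|I|\leq\Lambda\ell'$ and $\ell'\geq\ell_0$, then \eqref{eq.count1} gives
\begin{equation}\label{eq.near}
\sum\chi\geq J\ell'-2\eta\Lambda J\ell'-H^*.
\end{equation}
If $\ell'\geq H$, then \eqref{eq.count2} with $g=\lceil(\ell'/H)^{1/3}\rceil$ gives
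\begin{equation}\label{eq.far}
\sum\chi\geq J\ell'-C_p\,J\ell'\,(H/\ell')^{1/3}-O(n^{2/3}\log n).
\end{equation}

\smallskip
\emph{Blocks at the scale of $k$.} Now let $k$ have scale $\ell$, let $H=80\Gamma\ell$, and consider a block of length $\ell$. Then $|\delta_0|\leq p^{2\ell}$. Let $e\geq-4H$ be the least integer such that no nonzero $\beta\in\O$ of size $\leq p^{2\ell}$ has $\kappa\beta\in p^e\O$. We have $e\leq 2H$, because $\kappa\beta\in p^e\O$ implies $a\beta\in p^e\O$. Put
\[I_0=(-6H,-4H]\cup(\ell+4H,\ell+6H],\qquad I_-=(-4H,e],\qquad I_+=(e,\ell+4H].\]
We claim that $\delta_0=0$ as soon as $v$ is null on two of these three sets. The case of $I_-\cup I_+$ was seen above. If $v$ is null on $I_0\cup I_-$, then \eqref{eq.segment} gives $\kappa\delta_0=v[e,\ell+6H]\in p^e\O$, so $\delta_0=0$.

Suppose that $v$ is null on $I_0\cup I_+$ and that $\delta_0\neq0$. Then $\kappa\delta_0=v[-4H,e+1]$ has size at most $p^e$. If $e=-4H$, this gives $|a\delta_0|<1$, which is impossible. Otherwise $\kappa\beta\in p^{e-1}\O$ for some nonzero $\beta$ of size $\leq p^{2\ell}$. Then $\kappa\beta\delta_0=p^{e-1}c$, with $c\in\O$ of size at most $p^{2\ell+1}$. So $\kappa$ has height at most $4\ell$, a contradiction. This proves the claim.

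For these blocks we define $\chi$ using $I_0\cup I_-\cup I_+$. The two cheapest of the three sets carry at most two thirds of the cost, and their names determine the block. By \eqref{eq.count1}, $\E\,Q^{-2\chi/3}\leq C_*Q^{-\ell+\eta\Lambda\ell}$. So the $J_\ell$ blocks of length $\ell$ satisfy
\begin{equation}\label{eq.gain}
\sum\chi\geq\tfrac54M_\ell,
\end{equation}
except with probability at most $Q^{-M_\ell/8}$. By \eqref{eq.mass}, $H^*/M_\ell\leq640\Gamma R^{-3/4}+o(1)$, so this probability is at most $Q^{-H^*}$.

\smallskip
\emph{The other blocks.} Costs are nonnegative, and the intervals attached to different blocks are disjoint. We bound the amount by which the cost of the other blocks can fall short of their total length.
\begin{itemize}
\item The scales below $\ell$ have total length at most $4\Gamma^{-1/4}M_\ell$.
\item For the scales $\Gamma^i\ell$ with $i>i_0$, \eqref{eq.far} bounds the shortfall by
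\[C_pM_\ell\sum_{i>i_0}\Gamma^{i/4}(80\Gamma^{1-i})^{1/3}+o(n^{3/4}).\]
\item For the scales $\Gamma^i\ell$ with $1\leq i\leq i_0$, \eqref{eq.near} bounds it by $i_0(4\eta\Lambda\Gamma^{i_0/4}M_\ell+H^*)$.
\item For the first and the long block it is at most $C_pn^{2/3}H^{1/3}+o(n^{3/4})$, by \eqref{eq.far}, or trivially for the first block if $w<H$. This is at most $C_pR^{-1/12}M_\ell$.
\end{itemize}
We choose $i_0$, then $R$, then $\eta$, so that each of the four quantities is at most $M_\ell/40$. None of these choices involves $m$. With \eqref{eq.gain} we obtain $\cC(x,k)\geq M+M_\ell/10$, except with probability $O(Q^{-H^*}\log n)$. Each equation $bk=a$ has at most $Q^H$ solutions, so $O(Q^{3H})$ elements $k$ have scale $\ell$. There are $O(\log n)$ scales. The union bound proves the last assertion of the lemma.

\smallskip
\emph{Proof of (i) and (ii).} For $\kappa\in\cK$ we may take $H=O(1)$. The blocks of length less than $H$ have total length $O(n^{3/4})$. Applying \eqref{eq.far} to the others gives (ii).

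For $k=1$ we may take $a=b=N_1$ and $H=C_*$. Apply \eqref{eq.far} with the opposite background, and use \eqref{eq.compl}. The cost of $z'$ for the background $x^-$, on the intervals $I$ attached to the blocks, is then at most
\[M+C_*\sum_\ell M_\ell\,\ell^{-1/3}+o(n^{3/4})\leq M+C_*\ell_0^{-1/3}M_{\ell_0}.\]
By \eqref{eq.layer} and \eqref{eq.vacuum}, all other layers of $z'$ in $(0,n]$, apart from $O(\log n)$ layers above $t$, are within $C_*p^{-4H}$ of $p^{n-i}v^-$. They cost nothing, by Lemma \ref{lemm.vacuum}. Since $c^{x^+}(z)=O(1)$, (i) follows when $\ell_0$ is large.
\end{proof}

\section{Adjusting the cost}\label{sec.adjust}

Fix digits for which Theorem \ref{theo.rigid} holds. It remains to choose $j$ and $D$.

\begin{prop}\label{prop.exact}
If $r$ is large, there are allowed $j$ and $D$ for which $\min\cC=\theta n$.
\end{prop}

\subsection{Changing the top digits}

The \emph{walls} of layer $i$ are the sets $\{Y\in\X:\tau(\xi Y)=\pm x_i\}$. The function $f_i^x$ is locally constant off the walls, and multiplication by $p$ maps walls of layer $i$ into walls of layer $i-1$. Let $\Omega$ be a connected component of the complement, in $K\otimes\R$, of the hyperplanes $\{\omega:\tau(\xi\kappa\omega)=0\}$, for $\xi\in\mu_m$ and $\kappa\in\cK$. It is an open convex cone.

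Put $\omega=p^nE/(d\varpi)$. For $\kappa\in\cK$, write
\[(\kappa z')_i=u_i+p^{-i}\kappa\omega\qquad(i\leq n).\]
Since $dz'=E$, the points $u_i\in\X$ are killed by a bounded integer, and $u_{i-1}=pu_i$. So for $i\leq n-C$ they agree with a sequence $u=(u_i)_{i\in\Z}$ of period $T$, where $T$ is a fixed even integer. We call $\pi=(x,\kappa,u)$ the \emph{type} of $(x,\kappa)$. Types lie in a finite set that does not depend on $n$. For a type $\pi$, define
\[f_i^\pi(Y)=\lim_{e\to0^+}f_i^{-x}(Y+e\kappa\omega_0)\qquad(\omega_0\in\Omega).\]
The limit does not depend on $\omega_0$. If $\omega\in\Omega$ and $\log_p|\omega|+C\leq i\leq n-C$, then $(\kappa z')_i$ lies on no wall and costs $f_i^\pi(u_i)$. Call $\pi$ \emph{live} if $f_i^\pi(u_i)=0$ for all $i$.

\begin{lemm}\label{lemm.local}
Add $p^s\alpha$ to $B$, where $\alpha\in N_2\O$ and $0\leq s\leq t'\leq L$. Suppose that the old and new values $\omega,\omega'$ both lie in $\Omega$ and have size at most $p^{t'}$. Then the type of $(x,\kappa)$ is unchanged, and the cost of $\kappa z'$ changes only on the layers $(s,t'+C]$ modulo $n$.
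\end{lemm}

\begin{proof}
As $\kappa\alpha\in N_1\O$, layer $i$ is translated by $p^{-i}\kappa(\omega'-\omega)$ for $s<i\leq s+n$. So the type is unchanged. At the layer $i=t'+C$, the segment traced by this translation meets no wall, because $\Omega$ is convex. If the segment at a higher layer met a wall, multiplying by a power of $p$ would contradict this.
\end{proof}

Let $\Omega'=\Omega\cap N_2\O[1/p]$. For a live type $\pi$ and $\alpha\in\Omega'$, put
\[\Theta_\pi(\alpha)=\frac m2\sum_{i\in\Z}f_i^\pi(u_i+p^{-i}\kappa\alpha).\]
Only finitely many terms are nonzero, and $\Theta_\pi(\alpha)$ is a nonnegative integer.

Suppose that $p^{-t}\omega$ lies in a fixed compact subset of $\Omega$, and fix $\alpha\in\Omega'$. Add $p^s\alpha$ to $B$, where $T\mid s$ and $s-t$ is bounded but large enough. Near layer $s$, the old $\omega$ only contributes a tiny displacement in a direction of $\kappa\Omega$. By Lemma \ref{lemm.local}, $\cC(x,\kappa)$ therefore increases by exactly $\frac2m\Theta_\pi(\alpha)$, for every pair of live type $\pi$. The new $p^{-t}\omega$ again lies in a fixed compact subset of $\Omega$, so the operation can be repeated. Accordingly we extend $\Theta_\pi$ additively to the semigroup $\mathcal S$ of finite formal sums of elements of $\Omega'$.

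\begin{lemm}\label{lemm.unit}
For every live type $\pi$, the values of $\Theta_\pi$ generate $\Z$.
\end{lemm}

\begin{proof}
The group $\mathfrak a=\kappa N_2\O[1/p]$ is dense in $K\otimes\R$, and $\mathfrak a\cap\O$ has index prime to $p$ in $\O$. For $\gamma\in\kappa\Omega$, put
\[X_i(\gamma)=x_i+\tau(u_i+p^{-i}\gamma),\qquad \Sigma(\gamma)=\frac m2\sum_{i\geq1}f_i^\pi(u_i+p^{-i}\gamma).\]
Choose $\gamma$ far inside $\kappa\Omega$, with $X_0(\gamma)=0$ and with $\tau(\xi\gamma)$ irrational for all $\xi\neq1$ in $\mu_m$. Translating it by elements of $\mathfrak a\cap\O$, we find $\gamma_1,\gamma_2\in\kappa\Omega$ with $X_2(\gamma_1)=p^{-1}$ and $X_2(\gamma_2)=p^{-2}$.

All the $X_i(\gamma_1)$ and $X_i(\gamma_2)$ have $p$-power order, so none equals $2x_i$. Hence, for $i\geq1$, the points $u_i+p^{-i}\gamma_2$ lie on no wall. The points $u_i+p^{-i}\gamma_1$ lie on exactly one wall for $i=1$, and on none for $i>1$. So $\Sigma$ is constant near $\gamma_2$, and jumps by $1$ across a hyperplane through $\gamma_1$.

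Take $\beta,\beta'\in\mathfrak a$ close to $\gamma_1$, on opposite sides of this hyperplane. The terms with $i\leq0$ in $\Theta_\pi$ are invariant under translation by $\delta=\gamma_2-\gamma_1\in\mathfrak a\cap\O$. Therefore
\[\Theta_\pi(\beta/\kappa)-\Theta_\pi((\beta+\delta)/\kappa)-\Theta_\pi(\beta'/\kappa)+\Theta_\pi((\beta'+\delta)/\kappa)=\pm1 .\qedhere\]
\end{proof}

\begin{lemm}\label{lemm.hit}
There is a constant $C_2$ with the following property. Let integers $c_\pi$ be given for $\pi$ in a nonempty set of live types, with $\min c_\pi\leq-C_2$. Then $\min_\pi(c_\pi+\Theta_\pi(S))=0$ for some $S\in\mathcal S$. Moreover $S$ can be taken from a finite set that depends only on $\min c_\pi$.
\end{lemm}

\begin{proof}
Among types with the same function $\Theta_\pi$, keep one with the smallest $c_\pi$. By Lemma \ref{lemm.unit}, distinct functions $\Theta_\pi$ are not proportional. A subsemigroup of a rational vector space is Zariski dense in its span. So there are $S_1,S_2\in\mathcal S$ such that all $\Theta_\pi(S_1)$ are positive and the vectors $(\Theta_\pi(S_1),\Theta_\pi(S_2))$ are pairwise linearly independent. Choose $S_\pi^\pm\in\mathcal S$ with $\Theta_\pi(S_\pi^+)-\Theta_\pi(S_\pi^-)=1$, and put
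\[e=\max_\pi\Theta_\pi(S_1),\qquad S_0=e\sum_\pi S_\pi^-,\qquad e'=e\max_{\pi,\pi'}|\Theta_{\pi'}(S_\pi^+)-\Theta_{\pi'}(S_\pi^-)| .\]
Consider the numbers $c_\pi+\Theta_\pi(S_0)+i\,\Theta_\pi(S_1)+i'\,\Theta_\pi(S_2)$. The number of $(i,i')\in\Z^2$ for which two of them lie in $[-e',e']$ is at most some $i_1$ that does not depend on the $c_\pi$.

Take $C_2>\max_\pi\Theta_\pi(S_0+i_1S_2)$. For each $i'\in[0,i_1]$, there is $i\geq0$ for which the least of these numbers lies in $(-e,0]$. For at least one $i'$, all the other numbers then exceed $e'$. Let $\pi$ be the minimizing type. Replacing at most $e$ copies of $S_\pi^-$ by $S_\pi^+$ brings the least number to $0$ and leaves the others positive.
\end{proof}

\subsection{Proof of Proposition \ref{prop.exact}}

We have $p^{-t}\omega=D+O(1)$. Fix $D=D_0\in N_2\O$ so far inside $\Omega$ that $p^{-t}\omega$ lies in a fixed compact subset of $\Omega$ for all $j$. Let $F(j)$ be the corresponding value of $\min\cC$. By Theorem \ref{theo.rigid}, $F(j)=M+O(n^{3/4})$. By Theorem \ref{theo.rigid}(iii) and Lemma \ref{lemm.local}, $F(j+1)-F(j)=O(1)$. As $M$ runs from $(\theta-\eta)n$ to $(\theta+\eta)n$, we can therefore choose $j$ with
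\[\theta n-O(1)\leq F(j)\leq\theta n-2C_2/m .\]
For this $j$ we have $M=\theta n+O(n^{3/4})$.

Suppose that $(x,\kappa)$ does not have a live type. Then $\kappa z'$ costs at least $2/m$ on any $T$ consecutive layers of $(t+C,n-C]$. By Theorem \ref{theo.rigid}(ii), $\cC(x,\kappa)$ exceeds $\theta n$ by at least a constant times $n$.

For each live type $\pi$ that occurs, put $c_\pi=\frac m2(\cC(x,\kappa)-\theta n)$. This is an integer, and $-O(1)\leq\min c_\pi\leq-C_2$. Take $S$ from Lemma \ref{lemm.hit}, and add its terms to $B$ one after the other, as explained before Lemma \ref{lemm.unit}. This replaces $D_0$ by an element $D\in N_2\O$ of size $O(1)$, which is allowed. The pairs of live type now have minimum cost exactly $\theta n$. The costs of the other pairs $(x,\kappa)$ have changed by $O(1)$, so they still exceed $\theta n$. By Theorem \ref{theo.rigid}(iii), $\min\cC=\theta n$. \hfill$\Box$

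\section{Conclusion}

Propositions \ref{prop.reduction} and \ref{prop.exact} give a curve of first slope $\theta/4=\lambda$. We have thus proved Theorem \ref{theo.main} in the following more precise form.

\begin{theo}
Let $p$ be a prime and let $\lambda\in(0,1/6)$ be rational. There are integers $m$ and $n_0$ with the following property. For every large prime $r$, there are a divisor $N$ of $(p+1)\,\Phi_{2m}(p^{n_0r})$ and integers $a,b$ such that the curve $Y^N=T^a(1-T)^b$ over $\F_p$ has genus at least $r/2$ and first slope $\lambda$.
\end{theo}

\begin{rema}\label{rema.limit}
The hypothesis $\lambda<1/6$, that is $\theta<2/3$, is used in the count of multipliers of small order in Lemma \ref{lemm.A}, and in the size estimates of Lemmas \ref{lemm.hyperbola} and \ref{lemm.B}. We expect every rational number in $[0,1/2]$ to be a first slope in every characteristic, but the argument given here does not prove it.
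\end{rema}

\begin{thebibliography}{LMPT}

\bibitem[Ar]{Arikan} E. Ar\i kan, Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels, \emph{IEEE Trans. Inform. Theory} 55 (2009), 3051--3073.

\bibitem[Bl]{Blache} R. Blache, Valuation of exponential sums and the generic first slope for Artin--Schreier curves, \emph{J. Number Theory} 132 (2012).

\bibitem[BP]{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem[BHH]{BHH} D. Boneh, S. Halevi and N. Howgrave-Graham, The modular inversion hidden number problem, in \emph{ASIACRYPT 2001}, Lecture Notes in Comput. Sci. 2248, Springer, 36--51.

\bibitem[Bo]{Bourgain} J. Bourgain, Exponential sum estimates over subgroups of $\Z_q^*$, $q$ arbitrary, \emph{J. Anal. Math.} 97 (2005), 317--355.

\bibitem[Ho]{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

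\bibitem[IR]{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[LMPT]{LMPT} W. Li, E. Mantovan, R. Pries and Y. Tang, Newton polygons of cyclic covers of the projective line branched at three points, arXiv:1805.04598.

\bibitem[LMP]{LMP} E. Lindenstrauss, D. Meiri and Y. Peres, Entropy of convolutions on the circle, \emph{Ann. of Math.} 149 (1999), 871--904.

\bibitem[Ma]{Manin} Yu. I. Manin, The theory of commutative formal groups over fields of finite characteristic, \emph{Russian Math. Surveys} 18 (1963), no. 6, 1--83.

\bibitem[MZ]{MZ} R. Moore and H. J. Zhu, Construction of curves with a controlled first slope using $p$-symmetric numbers, arXiv:2411.01832.

\bibitem[Oo]{Oort} F. Oort, Newton polygon strata in the moduli space of abelian varieties, in \emph{Moduli of abelian varieties}, Progr. Math. 195, Birkh\"auser, 2001, 417--440.

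\bibitem[SZ1]{SZ1} J. Scholten and H. J. Zhu, Hyperelliptic curves in characteristic $2$, \emph{Int. Math. Res. Not.} (2002), no. 17, 905--917.

\bibitem[SZ2]{SZ2} J. Scholten and H. J. Zhu, Slope estimates of Artin--Schreier curves, \emph{Compositio Math.} 137 (2003), 275--292.

\bibitem[Ta]{Tate} J. Tate, Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda), \emph{S\'eminaire Bourbaki} 1968/69, exp. 352.

\end{thebibliography}

\end{document}
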